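\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}

\newcommand{\MS}{\mathcal{M}_S}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}

\title[Riesz products and the strong maximal function]{Riesz products, sparse forms\\ and the strong maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

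\begin{abstract}
We give a short proof of the theorem of Barron, Conde-Alonso, Ou and Rey that
the dyadic strong maximal function admits no $(1,1)$-type sparse bound over
rectangles. The two test functions are Riesz products in the same independent
signs, and both of the required estimates reduce to coin tossing.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Sparse domination controls an operator by averages over sets that overlap very
little. The model case is the maximal function $M$ over dyadic cubes. Write
$\avg{f}_Q=|Q|^{-1}\int_Q f$. For each bounded, compactly supported $f$, a
stopping time argument produces a collection $\cS$ of cubes with
\[
  Mf\lesssim\sum_{Q\in\cS}\avg{|f|}_Q\one_Q ,
\]
and this collection is $\frac12$-sparse in the following sense.

\begin{definition}\label{def:sparse}
Let $0<\eta<1$. We call a collection $\cS$ of sets of positive finite measure
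$\eta$-sparse when one can choose pairwise disjoint measurable sets
$E(R)\subseteq R$, one for each $R\in\cS$, with $|E(R)|\geq\eta|R|$.
\end{definition}

Lerner \cite{Lerner} used such collections to give a simple proof of
Hyt\"onen's $A_2$ theorem \cite{Hytonen}, and sparse bounds have since been
found for many one-parameter operators; see for instance
\cite{CR,CCDO,Lacey}. They often take the form
$|\langle Tf,g\rangle|\lesssim\Lambda_\cS(f,g)$, where $\cS$ is a sparse
collection depending on $f$ and $g$, and
\[
  \Lambda_\cS(f,g)=\sum_{R\in\cS}\avg{|f|}_R\avg{|g|}_R|R|
\]
is the associated $(1,1)$-type sparse form.

This note concerns two parameters, where cubes give way to dyadic rectangles,
that is, products $I\times J$ of two dyadic intervals. The counterpart of $M$
is the dyadic strong maximal function
\[
  \MS f(z)=\sup_{R\ni z}\avg{|f|}_R,\qquad z\in\mathbb{R}^2,
\]
with $R$ running over the dyadic rectangles. Barron, Conde-Alonso, Ou and Rey
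\cite{BCOR} discovered that it has no sparse bound of the above type.

\begin{TheoremLetter}[\cite{BCOR}]\label{thm:main}
Let $C>0$ and $0<\eta<1$. There are non-negative, bounded, compactly supported
functions $f$ and $g$ on $\mathbb{R}^2$ such that every $\eta$-sparse
collection $\cS$ of dyadic rectangles satisfies
\[
  \langle\MS f,g\rangle> C\,\Lambda_\cS(f,g).
\]
\end{TheoremLetter}

The original proof places point masses on two finite sets. The first is built
by induction on scales, and the second is located through a detailed study of
how the rectangles around the points of the first cross one another. Flores, Li
and Ward \cite{FLW} adapted these sets to Zygmund and flag maximal functions.
More recently, Hu \cite{Hu} used lattices coming from $\mathbb{Z}[\sqrt2]$ to
disprove the sparse bound for the bi-parameter Hilbert transform, and showed
that the same example does not work for the strong maximal function. A positive
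result, involving a maximal median operator, is due to Conde-Alonso, Lorist and
Rey \cite{CLR}.

Our proof of Theorem \ref{thm:main} replaces the two point sets by two formulas.
On the unit square we take
\[
  f=\prod_{i=1}^n(1+\eps_i),\qquad g=\prod_{i=1}^n\Bigl(1-\frac{\eps_i}{2}\Bigr),
\]
where the sign $\eps_i(x,y)=\pm1$ records whether the $i$-th binary digit of
$x$ agrees with the $(n+1-i)$-th binary digit of $y$. Averaging either product
over a dyadic rectangle keeps a block of consecutive factors and deletes the
rest. Since $(1+\eps_i)(1-\eps_i/2)$ is $0$ or $1$, the product of the two
averages never exceeds $1$, and so all sparse forms are bounded. On the other
hand, every block is kept by some rectangle, so $\MS f\geq2^k$ wherever $k$
consecutive signs equal $1$. Against the density $g$ the signs are independent
tosses of a biased coin, and such a run is likely once $n$ is large.

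The same pair of functions gives the extensions in \cite{BCOR} to martingale
transforms, higher dimensions and Orlicz averages, with a wider Orlicz range
for martingale transforms. A small change in the signs also excludes sparse
collections of non-dyadic rectangles.

Several ingredients come from earlier work. The plan of bounding
$\avg{f}_R\avg{g}_R$ for all $R$ at once, with $f$ concentrated near a set of
Hammersley type, is that of \cite{BCOR}. We sum over rectangles that leave the
unit square as in \cite[Section 3.2]{Hu}. The function $f$ itself is a
classical object: Riesz products of this kind were used by Hal\'asz
\cite{Halasz} in discrepancy theory and by Temlyakov \cite{Temlyakov} for the
small ball inequality, and their relation to binary nets is explained in
\cite{BF,BL}. What we add is the choice of the second product $g$, which makes
both estimates immediate. The proof uses no result from these papers.

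In Section \ref{sec:bounds} we deduce Theorem \ref{thm:main} from two
properties of the signs, which are verified in Section \ref{sec:signs}. Section
\ref{sec:extensions} contains the extensions and is not needed for Theorem
\ref{thm:main}.

\section{A lower bound for $\MS$ and an upper bound for sparse forms}
\label{sec:bounds}

Let $U=[0,1)^2$. A dyadic rectangle $R\subseteq U$ has \emph{type} $(a,b)$ if
its width is $2^{-a}$ and its height is $2^{-b}$. We regard $R$ as a
probability space under normalized Lebesgue measure. The following lemma is
proved in Section \ref{sec:signs}.

\begin{lemma}\label{lem:signs}
For each $n\geq1$ there are functions $\eps_1,\dots,\eps_n\colon U\to\{-1,1\}$
with these properties on every dyadic rectangle $R\subseteq U$, where $(a,b)$
denotes the type of $R$:
\begin{enumerate}[label=\textup{(S.\arabic*)}]
  \item\label{S1} $\eps_1,\dots,\eps_n$ are independent on $R$.
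  \item\label{S2} $\eps_i$ is constant on $R$ if $n-b<i\leq a$, and has mean
    zero on $R$ otherwise.
\end{enumerate}
\end{lemma}

Fix an integer $k\geq1$, put $n=k4^k$, and define
\begin{equation}\label{eq:fg}
  f=\one_U\prod_{i=1}^n(1+\eps_i),\qquad
  g=\one_U\prod_{i=1}^n\Bigl(1-\frac{\eps_i}{2}\Bigr).
\end{equation}
For $R\subseteq U$ of type $(a,b)$ let $A(R)=\{1\leq i\leq n:\ n-b<i\leq a\}$.
By \ref{S1} we may average these products one factor at a time, and by
\ref{S2} the factors with $i\notin A(R)$ have average $1$. Hence, for every
$z\in R$,
\begin{equation}\label{eq:averages}
  \avg{f}_R=\prod_{i\in A(R)}\bigl(1+\eps_i(z)\bigr),\qquad
  \avg{g}_R=\prod_{i\in A(R)}\Bigl(1-\frac{\eps_i(z)}{2}\Bigr).
\end{equation}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
We have $\langle\MS f,g\rangle\geq2^{k-1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:signs} with $R=U$, each pattern $s\in\{-1,1\}^n$ of the signs
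occurs on a set of area $2^{-n}$. The integral of $g$ over this set is
$\prod_i(\frac12-\frac{s_i}{4})$. Thus $g(z)\,dz$ is a probability measure
under which the signs are independent, each being $1$ with probability $1/4$.

Cut $\{1,\dots,n\}$ into $4^k$ blocks of $k$ consecutive integers. Let $G$ be
the set of $z\in U$ at which all the signs of at least one block equal $1$. Then
\[
  \int_G g=1-(1-4^{-k})^{4^k}\geq1-e^{-1}>\frac12 .
\]
Given $z\in G$, let $\{j+1,\dots,j+k\}$ be such a block, and let $R$ be the
dyadic rectangle of type $(j+k,\,n-j)$ containing $z$. Then $A(R)$ is exactly
this block, so $\avg{f}_R=2^k$ by \eqref{eq:averages}. Therefore
$\MS f\geq2^k$ on $G$, and $\langle\MS f,g\rangle\geq2^k\int_Gg\geq2^{k-1}$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
If $\cS$ is an $\eta$-sparse collection of dyadic rectangles, then
$\Lambda_\cS(f,g)\leq9/\eta$.
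\end{proposition}

\begin{proof}
The number $(1+\eps)(1-\eps/2)$ equals $1$ for $\eps=1$ and $0$ for $\eps=-1$.
So \eqref{eq:averages} gives
\begin{equation}\label{eq:product}
  \avg{f}_R\avg{g}_R\leq1\qquad\text{for every dyadic rectangle }R\subseteq U.
\end{equation}
For a general dyadic rectangle $R$ put $\theta_R=|R\cap U|/|R|$. The set
$R\cap U$ is empty or a dyadic rectangle, and $f,g$ vanish outside $U$, so
$\avg{f}_R\avg{g}_R\leq\theta_R^2$.

Let $d(t)$ be the distance from $t\in\mathbb{R}$ to $[0,1]$, and let
$w=1/(1+d)$. If an interval $I$ contains $t$ and meets $[0,1)$ in a set of
length $\ell\in(0,1]$, then $\ell/|I|\leq\ell/(\ell+d(t))\leq w(t)$. Hence
$\theta_R\leq w(x)w(y)$ for all $(x,y)\in R$. Since the sets $E(R)$ of
Definition \ref{def:sparse} are disjoint,
\begin{equation}\label{eq:sum}
  \Lambda_\cS(f,g)\leq\frac1\eta\sum_{R\in\cS}\theta_R^2\,|E(R)|
  \leq\frac1\eta\int_{\mathbb{R}^2}w(x)^2w(y)^2\,dx\,dy=\frac9\eta .
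\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $k$ with $2^{k-1}>9C/\eta$, and apply Propositions \ref{prop:lower} and
\ref{prop:upper} to the functions \eqref{eq:fg}.
\end{proof}

\section{Construction of the signs}\label{sec:signs}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
Write $t_1,t_2,\dots$ for the binary digits of $t\in[0,1)$, using the
terminating expansion when there are two. Set
\begin{equation}\label{eq:signs}
  \eps_i(x,y)=(-1)^{x_i+y_{n+1-i}},\qquad 1\leq i\leq n .
\end{equation}
On a dyadic rectangle of type $(a,b)$ the digits $x_1,\dots,x_a$ and
$y_1,\dots,y_b$ are fixed, while all the others are independent fair bits. No
digit enters two of the signs, which gives \ref{S1}. Both digits entering
$\eps_i$ are fixed exactly when $i\leq a$ and $n+1-i\leq b$. In every other
case at least one of them is a fair bit, so $\eps_i$ has mean zero. This is
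\ref{S2}.
\end{proof}

This finishes the proof of Theorem \ref{thm:main}.

\begin{remark}
The function $f$ equals $2^n$ on $2^n$ squares of side $2^{-n}$ and vanishes
elsewhere. The lower left corners of these squares are the Hammersley points
$(0.x_1\dots x_n,\ 0.x_n\dots x_1)$; see Figure \ref{fig:signs}.
\end{remark}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.32]
  \foreach \off/\ww/\hh/\ii in {0/4/1/1, 10/2/2/2, 20/1/4/3}{
    \begin{scope}[shift={(\off,0)}]
      \foreach \xx in {0,...,7}{
        \foreach \yy in {0,...,7}{
          \pgfmathtruncatemacro{\pp}{mod(div(\xx,\ww)+div(\yy,\hh),2)}
          \ifnum\pp=0 \fill[blue!30] (\xx,\yy) rectangle ++(1,1); \fi
        }
      }
      \draw (0,0) rectangle (8,8);
      \node at (4,-1.3) {$\eps_{\ii}=1$};
    \end{scope}
  }
  \begin{scope}[shift={(30,0)}]
    \foreach \xx/\yy in {0/0,1/4,2/2,3/6,4/1,5/5,6/3,7/7}{
      \fill[blue!60] (\xx,\yy) rectangle ++(1,1);
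    }
    \draw (0,0) rectangle (8,8);
    \node at (4,-1.3) {$f>0$};
  \end{scope}
\end{tikzpicture}
\caption{The signs \eqref{eq:signs} and the support of $f$, drawn for $n=3$.}
\label{fig:signs}
\end{figure}

\section{Extensions and an open question}\label{sec:extensions}

\subsection{Non-dyadic rectangles}

In \cite{BCOR} the theorem is stated for dyadic collections. This restriction
can be removed by reading the digits in the classical Gray code.

\begin{theorem}\label{thm:nondyadic}
Theorem \ref{thm:main} remains true when $\cS$ ranges over all $\eta$-sparse
collections of axis-parallel rectangles. In particular, the non-dyadic strong
maximal function, which is at least $\MS$, has no such sparse bound either.
\end{theorem}

\begin{proof}
In \eqref{eq:signs} replace each digit $t_i$ by
$\tilde t_i=t_{i-1}+t_i \pmod 2$, where $t_0=0$. For every $a$, the map
$(t_1,\dots,t_a)\mapsto(\tilde t_1,\dots,\tilde t_a)$ is a bijection of
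$\{0,1\}^a$. So on a dyadic interval of length $2^{-a}$ the first $a$ new
digits are fixed and the others are independent fair bits. Consequently Lemma
\ref{lem:signs}, and with it all of Section \ref{sec:bounds}, holds for the new
signs.

Two adjacent dyadic intervals of length $2^{-a}$ in $[0,1)$ have binary words
$u01\dots1$ and $u10\dots0$, for some word $u$. Their first $a$ new digits
therefore differ in exactly one place.

Let $R\subseteq U$ be any axis-parallel rectangle, which we may take half-open.
Round each side length up to a power of $2$. Then $R$ is covered by at most
four dyadic rectangles $R_p\subseteq U$ of one type, with $|R_p|\leq4|R|$,
whose projections on each axis are equal or adjacent. The $R_p$ share the same
set $A=A(R_p)$, and at most two of the signs $\eps_i$, $i\in A$, change from
$R_p$ to $R_q$. Each change multiplies the corresponding factor of $g$ by at
most $3$, so $\avg{g}_{R_q}\leq9\avg{g}_{R_p}$ by \eqref{eq:averages}. Now
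\eqref{eq:product} gives
\[
  \avg{f}_R\avg{g}_R\leq16\sum_{p,q}\avg{f}_{R_p}\avg{g}_{R_q}
  \leq16\cdot16\cdot9=2304 .
\]
The remainder of the proof of Proposition \ref{prop:upper} applies to arbitrary
rectangles and yields $\Lambda_\cS(f,g)\leq9\cdot2304/\eta$. Together with
Proposition \ref{prop:lower}, this proves the theorem for large $k$.
\end{proof}

From now on we use the original signs \eqref{eq:signs}.

\subsection{Bi-parameter martingale transforms}

These are the operators $Tu=\sum_R\sigma_R\langle u,h_R\rangle h_R$, where
$|\sigma_R|\leq1$ and $h_R$ is the $L^2$-normalized Haar function of the dyadic
rectangle $R$. Combined with Proposition \ref{prop:upper}, the next statement
shows that they satisfy no uniform $(1,1)$-type sparse bound, as was first
proved in \cite{BCOR}.

\begin{proposition}\label{prop:transform}
Let $\sigma_R=1$ if $R\subseteq U$ and $|R|=2^{1-n}$, and $\sigma_R=0$
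otherwise. Then $\langle Tf,g\rangle=-n/2$.
\end{proposition}

\begin{proof}
The rectangles with $\sigma_R=1$ are those of type $(i-1,n-i)$ for some
$1\leq i\leq n$. For such a rectangle $h_R=|R|^{-1/2}\eps_i\one_R$ and
$A(R)=\emptyset$. Lemma \ref{lem:signs} gives $\avg{f\eps_i}_R=1$ and
$\avg{g\eps_i}_R=-1/2$, so
$\langle f,h_R\rangle\langle g,h_R\rangle=-|R|/2$. The rectangles of each of
the $n$ types tile $U$.
\end{proof}

\subsection{Higher dimensions}

In $\mathbb{R}^N$, $N\geq3$, take the tensor products of $f$ and $g$ with
$\one_{[0,1)^{N-2}}$. Their averages over a dyadic box in $[0,1)^N$ are the
averages of $f$ and $g$ over its projection onto the first two coordinates.
Hence Proposition \ref{prop:lower} and \eqref{eq:product} persist, and
\eqref{eq:sum} holds with $3^N$ in place of $9$. Theorem \ref{thm:main} follows
for the $N$-parameter dyadic strong maximal function.

\subsection{Larger sparse forms}

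A $(\phi,1)$-type sparse form is obtained from $\Lambda_\cS$ by replacing
$\avg{|f|}_R$ with the Orlicz average
\[
  \avg{f}_{R,\phi}=\inf\{\lambda>0:\ \avg{\phi(|f|/\lambda)}_R\leq1\}.
\]
For $\phi(t)=t\log^\alpha(e+t)$, domination by these forms is disproved in
\cite{BCOR} when $\alpha<1/2$, both for $\MS$ and for martingale transforms. We
recover the first range and enlarge the second.

\begin{theorem}\label{thm:orlicz}
Let $\phi(t)=t\log^\alpha(e+t)$ with $\alpha>0$. If $\alpha<1/2$, then $\MS$
has no $(\phi,1)$-type sparse bound over dyadic rectangles. If $\alpha<1$, then
no such bound holds uniformly over bi-parameter martingale transforms.
\end{theorem}

\begin{proof}
Let $R$ be a dyadic rectangle with $m=\avg{f}_R>0$. By \eqref{eq:averages}, the
non-zero average $\avg{f}_{R\cap U}$ is at least $1$, so $m\geq\theta_R$. Put
$\lambda=m\log^\alpha(e+2^n/\theta_R)$, so that $\lambda\geq\theta_R$. Since
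$f$ takes only the values $0$ and $2^n$,
\[
  \avg{\phi(f/\lambda)}_R=\frac m\lambda\log^\alpha\Bigl(e+\frac{2^n}{\lambda}\Bigr)\leq1 .
\]
Thus $\avg{f}_{R,\phi}\leq\lambda$, and
\[
  \avg{f}_{R,\phi}\avg{g}_R
  \leq\theta_R^2\log^\alpha\Bigl(e+\frac{2^n}{\theta_R}\Bigr)
  \lesssim_\alpha n^\alpha\,\theta_R^{3/2}.
\]
As $w^{3/2}$ is integrable, summing as in \eqref{eq:sum} bounds every
$\eta$-sparse $(\phi,1)$-type form of $(f,g)$ by $C_\alpha n^\alpha/\eta$.
Recall that $n=k4^k$, and let $k\to\infty$. We have $n^\alpha=o(2^k)$ for
$\alpha<1/2$ and $n^\alpha=o(n)$ for $\alpha<1$, so the two claims follow from
Propositions \ref{prop:lower} and \ref{prop:transform}.
\end{proof}

The argument does not reach the following question, raised in \cite{BCOR}.

\begin{problem*}
Does $\MS$ satisfy a $(\phi,1)$-type sparse bound for
$\phi(t)=t\log^\alpha(e+t)$ with some $\alpha\geq1/2$, or for $\phi(t)=t^p$
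with some $p>1$?
\end{problem*}

\begin{thebibliography}{99}

\bibitem{BCOR}
A.~Barron, J.~M. Conde-Alonso, Y.~Ou, and G.~Rey.
Sparse domination and the strong maximal function.
\emph{Adv. Math.}, 345:1--26, 2019. arXiv:1811.01243.

\bibitem{BF}
D.~Bilyk and N.~Feldheim.
The two-dimensional small ball inequality and binary nets.
arXiv:1511.07326, 2015.

\bibitem{BL}
D.~Bilyk and M.~T. Lacey.
The supremum norm of the discrepancy function: recent results and connections.
arXiv:1207.6659, 2012.

\bibitem{CCDO}
J.~M. Conde-Alonso, A.~Culiuc, F.~Di~Plinio, and Y.~Ou.
A sparse domination principle for rough singular integrals.
\emph{Anal. PDE}, 10:1255--1284, 2017.

\bibitem{CLR}
J.~M. Conde-Alonso, E.~Lorist, and G.~Rey.
Cancellative sparse domination.
arXiv:2603.08446, 2026.

\bibitem{CR}
J.~M. Conde-Alonso and G.~Rey.
A pointwise estimate for positive dyadic shifts and some applications.
\emph{Math. Ann.}, 365:1111--1135, 2016.

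\bibitem{FLW}
G.~J. Flores, J.~Li, and L.~A. Ward.
Zygmund type and flag type maximal functions, and sparse operators.
arXiv:2002.07616, 2020.

\bibitem{Halasz}
G.~Hal\'asz.
On Roth's method in the theory of irregularities of point distributions.
In \emph{Recent Progress in Analytic Number Theory, Vol.~2}, pages 79--94.
Academic Press, 1981.

\bibitem{Hu}
B.~Hu.
Sparse domination and the bi-parameter Hilbert transform.
arXiv:2610.04812, 2026.

\bibitem{Hytonen}
T.~P. Hyt\"onen.
The sharp weighted bound for general Calder\'on--Zygmund operators.
\emph{Ann. of Math. (2)}, 175:1473--1506, 2012.

\bibitem{Lacey}
M.~T. Lacey.
An elementary proof of the $A_2$ bound.
\emph{Israel J. Math.}, 217:181--195, 2017.

\bibitem{Lerner}
A.~K. Lerner.
A simple proof of the $A_2$ conjecture.
\emph{Int. Math. Res. Not. IMRN}, 2013(14):3159--3170, 2013.

\bibitem{Temlyakov}
V.~N. Temlyakov.
An inequality for trigonometric polynomials and its application for estimating
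the entropy numbers.
\emph{J. Complexity}, 11:293--307, 1995.

\end{thebibliography}

\end{document}
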